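\documentclass[letterpaper,twoside,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ybar}{\overline{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The polytope of non-crossing graphs via a maximum principle]
{The polytope of non-crossing graphs via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Orden and Santos proved that the non-crossing marked graphs on a finite
planar point set are the faces of a simple polyhedron, whose vertices are
the pseudo-triangulations. We give a short proof of this theorem. A marked
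graph is non-crossing exactly when a certain cone of piecewise linear
functions obeys the maximum principle, and Farkas' lemma turns this fact into
the polyhedron.

The proof uses no geodesics, flips or rigidity theory, and it treats
collinear points together with the generic case. We also recover the original
description of the polyhedron by expansive motions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{The polytope of non-crossing graphs}

The non-crossing sets of diagonals of a convex polygon index the faces of the
associahedron. Orden and Santos \cite{OS} extended this fact to arbitrary
planar point sets. The purpose of this paper is to give a simpler proof of
their theorem.

Throughout, $\A$ is a set of $n$ points in $\R^2$, not all on a line, and
$K=\conv(\A)$. General position is never assumed. Of the points of $\A$, let
$n_v$ be vertices of $K$ (\emph{extremal} points), let $n_s$ lie elsewhere on
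$\partial K$ (\emph{semi-interior} points), and let $n_i$ be \emph{interior}.

\begin{theorem}[Orden and Santos]
\label{thm:poset}
There exist a simple $(2n_i+n-3)$-polytope $Y$ and a
$(2n_i+n_v-3)$-dimensional face $F$ of it with the following property. The
faces of $Y$ outside the star of $F$ are in inclusion-reversing bijection with
the non-crossing graphs on $\A$ that contain every hull edge.
\end{theorem}

Our conventions are those of \cite{OS}:
\begin{itemize}
\item[--] An \emph{edge} on $\A$ is a closed segment that meets $\A$ exactly
in its two end-points. A \emph{hull edge} is an edge contained in
$\partial K$.
\item[--] Faces of polyhedra are non-empty, and a polyhedron is one of its own
faces. A face is in the \emph{star} of $F$ if some facet contains both it
and $F$.
\end{itemize}

\subsection*{Marked graphs and pseudo-triangulations}

To describe the remaining faces of $Y$, one allows marks on the pointed
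vertices of a graph. The definitions are recalled in
Section~\ref{sec:graphs}.

\begin{theorem}[Orden and Santos]
\label{thm:marked}
The polytope $Y$ is the unique maximal bounded face of a simple polyhedron
$\Ybar$ of dimension $3n-3-n_s$, whose face poset is opposite to the poset of
non-crossing marked graphs on $\A$. The vertices of $Y$ correspond to the
pseudo-triangulations of $\A$, and its edges to the flips between them.
\end{theorem}

\subsection*{Expansive motions}

When $n_s=0$, the polyhedron is given in \cite{OS} by explicit inequalities.
Each $p\in\A$ gets a velocity $v_p\in\R^2$ and a number $t_p\in\R$. Let $S$ be
the $(3n-3)$-dimensional space of these pairs $(v,t)$, with $v$ taken modulo
infinitesimal translations and rotations. Given constants $f_{pq}$ and $f_p$,
define $\Ybar_f\subset S$ by
\begin{equation}
\label{eq:OS}
\langle p-q,v_p-v_q\rangle-|p-q|(t_p+t_q)\ge f_{pq},
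\qquad t_p\ge f_p,
\end{equation}
for all pairs and all points of $\A$. The choice $f$ is \emph{weakly valid}
if, for each face of $\Ybar_f$, the facet-defining inequalities that are tight
on it form a non-crossing marked graph. This includes the choices called valid
and strictly valid in \cite{OS}.

\begin{theorem}[Orden and Santos]
\label{thm:motions}
Let $n_s=0$. The choice $f_{pq}=\det(p,q)^2$, $f_p=0$ is weakly valid. For
every weakly valid $f$, Theorems~\ref{thm:poset} and~\ref{thm:marked} hold
with $\Ybar=\Ybar_f$.
\end{theorem}

We prove the first two theorems in Section~\ref{sec:polyhedron}, and deduce
the third from them in Section~\ref{sec:motions}.

\subsection*{The method, and earlier work}

The only earlier proof that we know of is the one in \cite{OS}. It extends the
construction of the polytope of pointed pseudo-triangulations by Rote, Santos
and Streinu \cite{RSS}; see also the survey \cite[Section~8]{survey}. It first
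uses geodesics to show that maximal marked graphs are pseudo-triangulations,
that flips exist and are unique, and that the graph of flips is connected. It
then studies the cone of expansive motions, and finds $f$ from the signs of
the stress on four points and a determinant identity. Collinear points require
a second treatment of flips and two more stresses. Collinear points on the
boundary also require an enlarged point set.

We work on the Gale dual side, with piecewise linear functions on $K$. To a
marked graph $G$ we attach the functions that vanish at the extremal points
and are allowed to bend downwards only at the edges and marks of $G$. If $G$
is non-crossing, they are all non-positive. Otherwise one of them is a
pyramid, which is non-negative. This dichotomy (Lemma~\ref{lemma:key}) and
Farkas' lemma give all the faces of the polyhedron at once, with their
dimensions. The existence, uniqueness and connectivity of flips become
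consequences.

Several ingredients are borrowed. Marked graphs and the conventions for
collinear points come from \cite{OS}. The angle count of
Proposition~\ref{prop:count} is the usual one \cite{Streinu,RSS,survey}. When
$n_s=0$, our functions are Maxwell's liftings \cite{Maxwell} of stresses on
the complete graph. Examining the set where such a lifting is highest is the
idea of Connelly, Demaine and Rote \cite{CDR}, which Streinu \cite{Streinu}
applied to pointed graphs. Locally convex surfaces over pseudo-triangulations
are studied in \cite{AABK}. Integration of piecewise linear functions
underlies the secondary polytope \cite[Chapter~7]{GKZ}. Rote and Schulz
\cite{RS} apply linear programming duality to the polytope of \cite{RSS},
taking its face structure as known. What we add is the reading of an unmarked
point as a sub-mean-value condition, and the use of the integral of a lifting
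to produce the polyhedron directly.

\section{Marked graphs and pseudo-triangulations of $\A$}
\label{sec:graphs}

Let $E$ be the set of all edges on $\A$. Two distinct edges have at most one
common point, and they \emph{cross} if they have one that is not in $\A$. Put
$X=E\cup\A$. Let $B\subseteq X$ consist of the hull edges and the extremal
points, so that $|B|=2n_v+n_s$. We call the elements of $X\setminus B$
\emph{inner}.

\begin{definition}
A \emph{marked graph} is a subset $G\subseteq X$. The points in $G\cap\A$ are
its \emph{marks}. A point $p\in\A$ is \emph{pointed} in $G$ in three cases:
it is extremal; it is semi-interior and lies on no inner edge of $G$; or it is
interior and its edges in $G$ lie in a closed half-plane bounded by a line
through $p$. We say that $G$ is \emph{non-crossing} if no two of its edges
cross and all its marks are pointed.
\end{definition}

These conditions can be merged into one. Call $x\in K$ \emph{free} in $G$ if
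some open half-disc centered at $x$ is contained in $K$ and meets no edge
of $G$.

\begin{lemma}
\label{lemma:free}
A marked graph is non-crossing if and only if all the points of
$K\setminus\A$ and all its inner marks are free.
\end{lemma}

\begin{proof}
A point of $K\setminus\A$ is free exactly when it lies on at most one edge of
the graph. An inner point of $\A$ is free exactly when it is pointed.
\end{proof}

In particular, if $G$ is non-crossing then so are $G\cup B$ and all subsets
of $G$.

\begin{definition}
A \emph{pseudo-triangle} is a simple polygon in which exactly three interior
angles are less than $\pi$. A \emph{pseudo-triangulation} is a non-crossing
graph with vertex set $\A$ such that all hull edges are present, every bounded
region is the interior of a pseudo-triangle, and no interior point has two
angles equal to $\pi$. It is \emph{fully marked} if all its pointed vertices
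are marked. Two fully marked pseudo-triangulations are related by a
\emph{flip} if one arises from the other by exchanging a single element of $X$.
\end{definition}

From now on we write $d=3n-3-n_s$.

\begin{proposition}
\label{prop:count}
A non-crossing marked graph $G$ has at most $d$ elements. It has exactly $d$
if and only if it is a fully marked pseudo-triangulation.
\end{proposition}

\begin{proof}
We may assume that $G$ contains $B$ and that every pointed vertex is marked.
Suppose that $G$ has $m$ edges, $k$ components and $r$ bounded regions, so
that $m-r=n-k$. There are $2m-n_v-n_s$ angles inside $K$. Say that $\alpha$ of
them are \emph{small} (less than $\pi$) and the other $\beta$ are \emph{big}.

A bounded region has a small angle at each vertex of its convex hull, so
$\alpha\ge 3r$. An inner point of $\A$ is pointed exactly when it is isolated
or has a big angle, and at most $k-1$ points are isolated. Hence
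\[
|G|\le m+n_v+\beta+k-1=3m-\alpha-n_s+k-1\le d-2(k-1).
\]
Thus $|G|=d$ if and only if $G$ is connected, each bounded region has exactly
three small angles, and no point has two big angles.

Pseudo-triangulations have these three properties. Conversely, assume them and
follow the boundary walk of a bounded region. Each visit to a vertex of the
convex hull of the region uses a small angle. So there are three such
vertices, each visited once. Every other visit uses a big angle, so no other
vertex is repeated either. The region is therefore a pseudo-triangle.
\end{proof}

\section{The polyhedron of marked graphs, from liftings}
\label{sec:polyhedron}

\subsection*{Liftings}

Removing all the edges in $E$ from $K$ leaves finitely many connected open
sets, the \emph{cells}. A point in the relative interior of an edge is
\emph{generic} if it lies on no other edge. Let $h\colon K\to\R$ be continuous
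and affine on each cell. If $x\in K$ and $u$ is a unit vector with
$x\pm\varepsilon u\in K$ for small $\varepsilon>0$, put
\[
\delta_u h(x)=\frac{h(x+\varepsilon u)+h(x-\varepsilon u)-2h(x)}{\varepsilon}.
\]
This number does not depend on $\varepsilon$ once $\varepsilon$ is small.

\begin{definition}
\label{defi:lifting}
We call $h$ \emph{folded} if, for each inner edge $e$ with unit normal $\nu$,
the number
\[
c_e(h)=\delta_\nu h(x)
\]
is the same at all generic points $x$ of $e$. For an interior point $p\in\A$
we put
\[
c_p(h)=\int_0^\pi\delta_{(\cos\theta,\sin\theta)}h(p)\,d\theta .
\]
For a semi-interior point $p$ we put $c_p(h)=\delta_uh(p)$, where $u$ is
parallel to $\partial K$ at $p$. A \emph{lifting} is a folded function that
vanishes at the extremal points.
\end{definition}

The liftings form a finite-dimensional vector space $L$, and each inner
$a\in X$ gives a linear functional $c_a$ on it. We use two immediate facts.
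\begin{itemize}
\item[--] A convex folded function has $c_a(h)\ge0$ for every inner $a$.
\item[--] A continuous function on $K$ that is affine on each region of a
non-crossing graph on $\A$ is folded. Indeed, an edge of that graph borders
the same regions along its whole length, and every other inner edge has
$c_e(h)=0$.
\end{itemize}

To each marked graph $G$ we attach the cone
\[
C(G)=\{h\in L: c_a(h)\ge 0\text{ for every inner }a\notin G\}.
\]

\begin{lemma}[Maximum principle]
\label{lemma:key}
Let $G$ be a marked graph.
\begin{enumerate}
\item If $G$ is non-crossing, then $h\le0$ for every $h\in C(G)$.
\item Otherwise, $C(G)$ contains a non-zero function $h\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $h\in C(G)$ has a positive maximum. Let $x$ be the
lexicographically largest point where it is attained. One of the two points
$x\pm\varepsilon u$ is lexicographically larger than $x$, so
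\begin{equation}
\label{eq:peak}
\delta_uh(x)<0\quad\text{for every $u$ for which it is defined.}
\end{equation}
The point $x$ is not extremal, because $h(x)>0$. If $x\in\A$, then
\eqref{eq:peak} gives $c_x(h)<0$, so $x$ is marked. In every case $x$ is free,
by Lemma~\ref{lemma:free}.

Let $D\subset K$ be a small open half-disc at $x$ that meets no edge of $G$.
Each point of $D$ lies in a cell or is a generic point of an inner edge
$e\notin G$, and for such edges $c_e(h)\ge0$. So $h$ is locally convex on $D$.
It is therefore convex on $D$ and, by continuity, on the closure of $D$. Taking
$u$ along the diameter of $D$ contradicts \eqref{eq:peak}.

(2) By Lemma~\ref{lemma:free} there is a point $x$ that is not free and is
either an inner mark or a crossing point of two edges of $G$. In the first
case take all the edges of $G\cup B$ at $x$. In the second take the two
crossing edges. Let $q_1,q_2,\dots$ be their end-points other than $x$, in
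angular order. The segments $xq_j$ cut a neighborhood of $x$ in $K$ into
sectors of angle less than $\pi$, and each sector spans a triangle
$xq_jq_{j+1}$. Let $h$ be the \emph{pyramid} that equals $1$ at $x$ and $0$ at
each $q_j$, is affine on each triangle, and is zero on the rest of $K$.

This function is continuous and non-negative. It vanishes at the extremal
points, since an extremal point lying in one of the triangles must be some
$q_j$. If $x\in\A$, then $h$ is folded by the second fact above. If
$x\notin\A$, it remains only to check that each of the two edges has the same
value of $\delta_\nu h$ on both sides of $x$. This holds because, in affine
coordinates $(\xi,\eta)$ with these edges as axes, $h$ has the form
$1-\varphi(\xi)-\psi(\eta)$ on the quadrilateral $q_1q_2q_3q_4$. So $h\in L$.

Finally, let $a\notin G$ be inner. Then $c_a(h)$ is computed at a point $y$,
which is $a$ itself or a generic point of $a$. This point is neither $x$ nor
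in the relative interior of a segment $xq_j$. Hence either $h(y)=0$ or $h$ is
affine near $y$. In both cases $c_a(h)\ge0$.
\end{proof}

\subsection*{The polyhedron}

For $a\in B$, let $c_a$ be any linear functional on $L$ that is non-negative
on non-negative liftings. The reader may take $c_a=0$ until
Section~\ref{sec:motions}.

\begin{definition}
Let $\Ybar$ be the set of non-negative vectors $s\in\R^X$ such that
\begin{equation}
\label{eq:Y}
\sum_{a\in X}s_a\,c_a(h)=-\int_K h\qquad\text{for all }h\in L.
\end{equation}
For $G\subseteq X$ put
$\Phi(G)=\{s\in\Ybar: s_a=0\text{ for all }a\in G\}$. Finally, let
$Y=\Phi(B)$ and $F=\Phi(B\cup\A)$.
\end{definition}

We use Farkas' lemma in the following form \cite[Section~1.4]{Ziegler}. Given
finitely many linear functionals on a finite-dimensional real vector space,
any linear functional that is non-negative wherever they all are is a
non-negative combination of them.

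\begin{theorem}[The faces of $\Ybar$]
\label{thm:faces}
The map $\Phi$ is an inclusion-reversing bijection from the non-crossing
marked graphs to the faces of $\Ybar$, and $\dim\Phi(G)=d-|G|$. In particular,
$\Ybar$ is a simple polyhedron of dimension $d$.
\end{theorem}

\begin{proof}
Let $s\in\Ybar$ and let $G=\{a:s_a=0\}$ be its zero set. Then $G$ is
non-crossing. Otherwise, the function of Lemma~\ref{lemma:key}(2) would make
the left side of \eqref{eq:Y} non-negative and the right side negative.

Conversely, let $G$ be non-crossing. By Lemma~\ref{lemma:key}(1), $-\int_Kh$ is
positive on $C(G)\setminus\{0\}$. The unit vectors of $C(G)$, in any norm,
form a compact set. So there is an $\varepsilon>0$ with
\[
-\int_K h-\varepsilon\sum_{a\notin G}c_a(h)\ge0\qquad\text{for all }h\in C(G).
\]
By Farkas' lemma, this functional is a non-negative combination of the $c_a$
with $a\notin G$. We obtain a point of $\Ybar$ whose zero set is exactly $G$.
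The faces of $\Ybar$ correspond to the zero sets of its points, so the
bijection is proved.

If $c_a(h)=0$ for all $a\notin G$, then $\pm h\in C(G)$, and $h=0$ by
Lemma~\ref{lemma:key}(1). Thus these $c_a$ span the dual of $L$. The solutions
of \eqref{eq:Y} that vanish on $G$ therefore form an affine space of dimension
$|X|-\dim L-|G|$. One of them is positive outside $G$, so $\Phi(G)$ has this
dimension too. It has codimension $|G|$ in $\Ybar=\Phi(\emptyset)$ and lies in
exactly $|G|$ facets, so $\Ybar$ is simple.

Lastly, a triangulation of $\A$ with its extremal points marked is a maximal
non-crossing marked graph, and it has $d$ elements. It gives a minimal face,
which is a vertex because $\Ybar$ contains no line. Hence $|X|-\dim L=d$.
\end{proof}

\begin{lemma}
\label{lemma:bounded}
The face $Y$ is bounded.
\end{lemma}

\begin{proof}
Fix an inner $a\in X$. Give height $0$ to the one or two points of $\A$ on
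$a$, and height $1$ to all the others. Let $h_-$ and $h_+$ be the functions
whose graphs are the lower and the upper boundary of the convex hull of the
lifted points. They are folded and agree at the extremal points, so
$h=h_--h_+$ is a convex lifting. Since $h_-$ is zero on $a$ and positive
elsewhere, $c_a(h)\ge c_a(h_-)>0$. For $s\in Y$, every term on the left of
\eqref{eq:Y} is non-negative. Hence $s_a\,c_a(h)\le-\int_Kh$, which bounds
$s_a$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:poset} and~\ref{thm:marked}]
The marked graphs $B$ and $B\cup\A$ are non-crossing. So $Y$ is a simple
polytope of dimension $d-|B|=2n_i+n-3$, and $F$ is a face of it of dimension
$\dim Y-n_i-n_s=2n_i+n_v-3$. The facets of $Y$ that contain $F$ are those of
the inner marks. Therefore a face $\Phi(G)$ of $Y$ is outside the star of $F$
exactly when $G$ has no inner marks. Forgetting the extremal marks identifies
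these $G$ with the non-crossing graphs that contain every hull edge. This
proves Theorem~\ref{thm:poset}.

By Theorem~\ref{thm:faces} and Proposition~\ref{prop:count}, the vertices of
$\Ybar$ correspond to the fully marked pseudo-triangulations. These all
contain $B$. So $Y$ contains every vertex of $\Ybar$, and hence every bounded
face. Two vertices span an edge exactly when their marked graphs share $d-1$
elements, that is, when they are related by a flip. The unbounded edges arise
by deleting an element of $B$ from a fully marked pseudo-triangulation.
\end{proof}

\begin{example}
Let $\A=\{(\pm1,0),(0,\pm1)\}$. Then $L$ is spanned by $h=1-|x_1|-|x_2|$,
whose integral is $2/3$. Both diagonals have $c_e(h)=-2$, so $Y$ is the
segment $s_1+s_2=1/3$, $s\ge0$.

Now add the origin to $\A$. The space $L$ does not change. There are four
inner edges with $c_e(h)=-2$, and the origin has $c_0(h)=-8$. So $Y$ is the
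simplex $4s_0+s_1+\dots+s_4=1/3$, $s\ge0$. Its vertices are the triangulation
and the four graphs with three inner edges and a mark at the origin.
\end{example}

\begin{remark}
The usual properties of flips now follow. Their graph is connected and
regular, being the graph of a simple polytope. Let $e$ be an inner edge of a
fully marked pseudo-triangulation $T$. Exactly one other, $T'$, contains
$T\setminus\{e\}$, and Proposition~\ref{prop:count} describes it.
\begin{itemize}
\item[--] If deleting $e$ makes a new vertex pointed, then marking that vertex
gives $T'$. This is the \emph{deletion flip} of \cite{OS}, and its inverse is
the \emph{insertion flip}.
\item[--] Otherwise $T\setminus\{e\}$ is not a pseudo-triangulation, and $T'$
has another edge in place of $e$. Any pseudo-triangulation obtained by such a
replacement has the same pointed vertices as $T$, by the count, so it is $T'$.
This is the \emph{diagonal flip} or, for collinear points, possibly the
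\emph{mirror flip} of \cite{OS}.
\end{itemize}
There are no other flips, since the edges of $T$ determine its marks.
\end{remark}

\section{Expansive motions and valid choices of $f$}
\label{sec:motions}

In this section $n_s=0$. (For $n_s>0$, the polytope of \cite{OS} is a face of
the one for a larger point set with $n_s=0$.) A lifting is affine on each hull
edge, so it now vanishes on $\partial K$, and we extend it by zero to $\R^2$.
We define $c_a$ for hull edges and extremal points by the formulas that
Definition~\ref{defi:lifting} gives for inner edges and interior points. These
functionals are non-negative on non-negative liftings, so
Section~\ref{sec:polyhedron} applies.

\begin{lemma}
\label{lemma:identities}
For every $h\in L$ and $p\in\A$,
\[
\sum_{q:\,pq\in E}c_{pq}(h)\,\frac{p-q}{|p-q|}=0
\qquad\text{and}\qquad
\sum_{q:\,pq\in E}c_{pq}(h)=c_p(h).
\]
Moreover,
\[
\sum_{pq\in E}c_{pq}(h)\,\frac{\det(p,q)^2}{|p-q|}=6\int_Kh .
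\]
\end{lemma}

\begin{proof}
When we cross an edge $e$ in the direction of its unit normal $\nu$, the
gradient of $h$ jumps by $c_e(h)\nu$. The jumps around $p$ add up to zero.
Rotating them by a right angle gives the first identity, which is Maxwell's
equilibrium condition.

For the second, apply the divergence theorem to $\nabla h$ on each sector of a
small disc of radius $\varepsilon$ around $p$. The total flux through the
circle is $\varepsilon c_p(h)$. The two outward fluxes through the radius
along $e$ add up to $-\varepsilon c_e(h)$.

For the third, apply it on each cell to the field
$\bigl(3h(x)-\langle x,\nabla h\rangle\bigr)x$, whose divergence is $6h$ and
which vanishes outside $K$. Along $e=pq$ the outward fluxes from the two sides
add up to $c_e(h)\langle x,\nu\rangle^2$ per unit length. On that edge,
$|\langle x,\nu\rangle|=|\det(p,q)|/|p-q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motions}]
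First let $f_{pq}=\det(p,q)^2$ and $f_p=0$. Write \eqref{eq:OS} as
$\sigma_{pq}\ge0$ and $\sigma_p\ge0$, where
\[
\sigma_{pq}=\frac{\langle p-q,v_p-v_q\rangle-\det(p,q)^2}{|p-q|}-t_p-t_q,
\qquad\sigma_p=t_p.
\]
Let $\ell_{pq}$ and $\ell_p$ be the linear parts of these affine functions on
$S$. Along a fixed line, $\det(p,q)^2/|p-q|$ is proportional to $|p-q|$.
Hence, if $q$ lies between $p$ and $r$,
\[
\sigma_{pr}=\sigma_{pq}+\sigma_{qr}+2\sigma_q .
\]
So the pairs that are not edges are redundant.

Consider the affine map $\sigma=(\sigma_a)_{a\in X}\colon S\to\R^X$. It is
injective. Indeed, if all the $\ell_a$ vanish at $(v,t)$, then $t=0$ and $v$
preserves all distances in $\A$ to first order. Subtracting a trivial motion,
we may assume that $v$ vanishes at three non-collinear points, and then it
vanishes everywhere. By Lemma~\ref{lemma:identities},
\[
\sum_{a\in X}\sigma_a(v,t)\,c_a(h)=-6\int_Kh\qquad\text{for all }h\in L.
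\]
Thus $\sigma/6$ maps $S$ into the solution space of \eqref{eq:Y}. That space
has dimension $d=\dim S$, by the proof of Theorem~\ref{thm:faces}. Hence
$\sigma/6$ is an affine isomorphism from $\Ybar_f$ onto $\Ybar$. This choice
of $f$ is therefore weakly valid, and its inner normal fan consists of the
distinct cones
\[
N(G)=\cone\{\ell_a:a\in G\},\qquad G\text{ non-crossing}.
\]

Now let $f$ be any weakly valid choice. The polyhedron $\Ybar_f$ is
full-dimensional, because all the $\ell_a$ are positive when $v_p=p$ and the
$t_p$ are small and positive. Its normal fan covers the cone generated by all
the $\ell_a$, which does not depend on $f$. By weak validity, each cone of
this fan is some $N(G)$. The relative interiors of the $N(G)$ are disjoint, so
none of these cones can be missing. Hence $\Ybar_f$ has the same normal fan as
before, and so the same face poset and the same bounded faces.
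\end{proof}

\end{document}
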